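\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\oS}{\mathsf S}
\newcommand{\oT}{\mathsf T}
\newcommand{\oV}{\mathsf V}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Harish-Chandra transform in two variables and corrections to the Law of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known criteria that recover the spectrum of a random matrix from its Harish-Chandra transform use the transform in arbitrarily many variables. We determine how many variables are needed. An upper bound on the transform in two complex variables is equivalent to exponential concentration of the empirical measure. It yields the Law of Large Numbers, the intermediate regimes of growth, and all corrections on scales larger than $1/N$. On the scale $1/N$ and below, the $k$-th moment requires exactly $k$ variables, and we compute its corrections to all orders. We also find the $1/N$ correction without assuming that the logarithm of the transform is additive. These results hold for every $\beta>0$. The concentration theorem and the expansion to all orders have analogs for Schur generating functions.
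\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Overview}

The \textit{Harish-Chandra transform} of a random Hermitian $N\times N$ matrix $A$ is
\begin{equation}\label{eq:HC}
f_N(x_1,\dots,x_r)=\E\int_{U(N)}\exp\Tr\bigl(AU\operatorname{diag}(x_1,\dots,x_r,0^{N-r})U^*\bigr)\,dU .
\end{equation}
Suppose that
\begin{equation}\label{eq:BG}
\frac1N\log f_N(x_1,\dots,x_r)\longrightarrow\Psi(x_1)+\dots+\Psi(x_r)\qquad\text{for every } r,
\end{equation}
uniformly in a complex neighborhood of the origin. By a theorem of Bufetov and Gorin \cite{BG}, the empirical measure of $A/N$ then converges to the measure with $R$-transform $\Psi'$. Bufetov and Zografos \cite{BZ} refined this implication in several ways. They treated transforms whose logarithm grows like $N^\sigma$ with $0<\sigma<1$ (their Theorem 1). They computed the corrections of orders $N^{-1}$ and $N^{-2}$ (Theorems 2 and 4) and of orders $N^{-s\epsilon}$ with $s\epsilon<1$ (Theorem 5). They also found the first correction for discrete particle systems (Theorem 3). Each of these results assumes an additive expansion of the logarithm for every $r$.

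Later work produced necessary and sufficient conditions for all $\beta>0$: see Yao \cite{Y} and Cuenca--Xu \cite{CX} for the Law of Large Numbers, and Xu \cite{X} for the Central Limit Theorem. These conditions concern all coefficients of $\log f_N$ in the basis of power sums, so they too involve an unbounded number of variables. This is natural for the moment method, since the operator that extracts the $k$-th moment sees $k$ variables.

We show that this dependence on $k$ disappears on scales larger than $1/N$, and that it is unavoidable on all other scales. Our main results are the following.
\begin{itemize}
\item Theorem \ref{th:two} shows that an upper bound on $|f_N(x,y)|$ is equivalent to exponential concentration of the empirical measure. In particular, $r=2$ is enough in \eqref{eq:BG} and in Theorems 1 and 5 of \cite{BZ}, and the convergence holds almost surely.
\item Theorem \ref{th:all} gives the corrections on every scale, with the exact number of variables needed for each moment.
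\item Theorem \ref{th:inf} gives the $1/N$ correction, and a criterion for its existence, without an additivity assumption.
\item Theorem \ref{th:schur} transfers the concentration theorem and the expansion to Schur generating functions.
\end{itemize}

We work with a fixed $\beta>0$ and put
\[
\theta=\beta/2,\qquad n=\theta N .
\]
Let $\lambda=\lambda(N)$ be a random vector in $\R^N$, let $\|\lambda\|=\max_i|\lambda_i|$, and define
\[
f_N(x_1,\dots,x_r)=\E B_\lambda(x_1,\dots,x_r,0^{N-r}),\qquad m_k(\lambda)=\frac1N\sum_{i=1}^N\Bigl(\frac{\lambda_i}{n}\Bigr)^k,
\]
where $B_\lambda$ is the multivariate Bessel function (Section \ref{sec:prelim}). For $\beta=2$ we have $n=N$, and $f_N$ is \eqref{eq:HC} for a matrix with eigenvalues $\lambda$. Whenever a hypothesis is imposed on $f_N$ in a polydisc, the expectation is assumed to converge absolutely there.

A sequence of functions $\Psi_N$ is called \textit{admissible} if they are analytic and uniformly bounded in a fixed disc around $0$, are real on the real axis, and vanish at $0$. For such a function $\Psi$ we write
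\[
\kappa_k(\Psi)=\frac{\Psi^{(k)}(0)}{(k-1)!},\qquad m_k(\Psi)=\sum_{\pi\in NC(k)}\prod_{V\in\pi}\kappa_{|V|}(\Psi),\qquad K(z)=\frac1z+\Psi'(z).
\]
Thus $m_k(\Psi)$ are the moments corresponding to the $R$-transform $\Psi'$.

\subsection*{Two variables suffice}

For $M>0$ we measure the deviation of $\lambda$ from the prediction $\Psi_N$ by
\[
\Delta_M=\begin{cases}\sup_{k\ge1}M^{-k}|m_k(\lambda)-m_k(\Psi_N)|,&\|\lambda\|\le Mn,\\ \|\lambda\|/n,&\|\lambda\|>Mn.\end{cases}
\]

\begin{theorem}\label{th:two}
Let $(\Psi_N)$ be admissible and let $1\le b_N=O(N)$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are $\delta,C>0$ such that for all large $N$ and all complex $|x|,|y|\le\delta$,
\[
|f_N(x,y)|\le\exp\bigl(n\re(\Psi_N(x)+\Psi_N(y))+Cb_N\bigr).
\]
\item[(b)] There are $M,c,C>0$ such that $\E\exp(cn\Delta_M)\le\exp(Cb_N)$ for all large $N$.
\end{enumerate}
\end{theorem}

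Condition (a) is one-sided, and $f_N$ is allowed to have zeros. Below, almost sure convergence refers to an arbitrary coupling of the vectors $\lambda(N)$.

\begin{corollary}\label{cor:lln}
\begin{enumerate}
\item[(i)] Under (a), $\|m_k(\lambda)-m_k(\Psi_N)\|_{L^p}=O(b_N/N)$ for all $k$ and all $p<\infty$.
\item[(ii)] Suppose (a) holds with $\Psi_N=\Psi$ and $b_N=o(N)$. Then $N^{-1}\sum_i\delta_{\lambda_i/n}$ converges almost surely, weakly and in moments, to a compactly supported probability measure with $R$-transform $\Psi'$.
\item[(iii)] Let $0<\sigma<1$, and suppose $N^{-\sigma}\log f_N(x,y)\to\Psi(x)+\Psi(y)$ uniformly in a complex neighborhood of $(0,0)$. Then $\theta N^{-\sigma}\sum_i(\lambda_i/n)^k\to\kappa_k(\Psi)$ for every $k\ge1$, almost surely and in every $L^p$, $p<\infty$.
\end{enumerate}
\end{corollary}

The proof does not use the moment method. The transform in two variables controls the second moment of the random function $B_\lambda(x,0^{N-1})e^{-n\Psi_N(x)}$. This function equals $1$ at the origin and has no zeros nearby, so an upper bound on its modulus controls its whole logarithm. The use of a second moment is suggested by the multiplicativity criterion for ergodic measures of Olshanski and Vershik \cite{OV}. Analyticity is essential: Examples \ref{ex:real} and \ref{ex:taylor} show that neither real arguments nor Taylor coefficients in two variables are enough.

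\subsection*{Corrections of all orders}

In Section \ref{sec:all} we define, by the explicit formula \eqref{eq:Mk}, a polynomial $\M_k(\Psi;h)$ in $h,\theta,\kappa_1(\Psi),\dots,\kappa_k(\Psi)$ with $\M_k(\Psi;0)=m_k(\Psi)$. Given a scale $\eps_N$, consider the hypothesis
\begin{equation}\label{eq:hyp}
\log f_N(x_1,\dots,x_r)=n\sum_{i=1}^r\Psi_N(x_i)+o(N\eps_N),
\end{equation}
uniformly in a complex neighborhood of $0^r$, and the conclusion
\begin{equation}\label{eq:concl}
\E\,m_k(\lambda)=\M_k(\Psi_N;1/n)+o(\eps_N).
\end{equation}

\begin{theorem}\label{th:all}
Let $k,r\ge1$, and let $0<\eps_N\le1$ be any sequence. The implication \eqref{eq:hyp}$\Rightarrow$\eqref{eq:concl} holds for all random vectors $\lambda(N)$ and all admissible $(\Psi_N)$ if and only if
\[
r\ge\begin{cases}\min(k,2),&\text{if }N\eps_N\to\infty,\\ k,&\text{otherwise.}\end{cases}
\]
\end{theorem}

Take $\Psi_N=\sum_{j\le s}N^{-j\epsilon}\Psi_j$ and $\eps_N=N^{-s\epsilon}$. Then we obtain the $s$-th correction for every $s$ and every $\epsilon>0$. For $\beta=2$, the cases $\epsilon=1$, $s\le2$, and $s\epsilon<1$ are Theorems 2, 4 and 5 of \cite{BZ}. When $s\epsilon<1$, Corollary \ref{cor:lln}(i) shows that the random moments obey the same expansion as their expectations.

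For $\beta=2$ the polynomial has a closed form. Put $\varsigma(u)=\sinh(u/2)/(u/2)$.

\begin{proposition}\label{pr:closed}
For $\beta=2$,
\[
\M_k(\Psi;h)=k!\,[\tau^{k+1}]\Res_{z=0}\exp\bigl(\tau\,\varsigma(h\tau\partial_z)K(z)\bigr).
\]
In particular, $\M_k$ is even in $h$. Its coefficient of $h^2$ is $\frac{k(k-1)}{24}\Res_{z=0}K''K^{k-2}$.
\end{proposition}

This gives the vanishing of odd terms that was expected in \cite[Section 8]{BZ}. We do not claim the formula itself as new. Formulas of this type go back to Br\'ezin and Hikami \cite{BH}, and they are part of the all-genus relations between moments and free cumulants in \cite{BCGLS,H}. We include a short direct proof.

\subsection*{Infinitesimal freeness without additivity}

The additive hypothesis of \cite[Theorem 2]{BZ} excludes deterministic spectra with a non-degenerate limit (Example \ref{ex:det}). It can be replaced by the bound of Theorem \ref{th:two}. Let $p_\nu$ denote the products of power sums. For $|\nu|\le N$, let $a_\nu$ be the coefficient of $p_\nu(x)$ in the Taylor series of $f_N(x_1,\dots,x_N)\exp(-n\sum_i\Psi(x_i))$. Put
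\[
\Phi_N(z)=\sum_{j=1}^Na_{(j)}z^j,\qquad\Lambda(z)=-\tfrac12\log\bigl(1-z^2\Psi''(z)\bigr),\qquad\xi_k=n\bigl(m_k(\lambda)-m_k(\Psi)\bigr).
\]

\begin{theorem}\label{th:inf}
Suppose that condition (a) of Theorem \ref{th:two} holds with $\Psi_N=\Psi$ and $b_N=1$. Then every $a_\nu$ is bounded in $N$, and
\begin{equation}\label{eq:inf}
\E\,\xi_k=\Res_{z=0}K(z)^k\bigl(\Phi_N'(z)+(1-\theta)\Lambda'(z)\bigr)+O(1/N).
\end{equation}
The corrections $\lim\E\,\xi_k$ exist for all $k$ if and only if $a_{(j)}$ converges for all $j$. The sequence $(\xi_k)_{k\ge1}$ converges in finite-dimensional distributions if and only if $a_\nu$ converges for all $\nu$.
\end{theorem}

In other words, the infinitesimal $R$-transform is the limit of $\Phi_N'+(1-\theta)\Lambda'$. For $\beta=2$ and an additive transform, \eqref{eq:inf} is the formula of \cite{BZ}. For $\beta=2$ and transforms with a topological expansion, see \cite{BCGLS}. The real case is studied in the language of cumulants in \cite{CM}, and the term $\Lambda$ also appears in finite free probability \cite{AGP}. The limit of $(\xi_k)$ is not assumed to be Gaussian; Gaussian limits of the centered statistics are characterized in \cite{X}.

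\subsection*{Schur generating functions}

Let $\beta=2$, let $\varkappa=(\varkappa_1\ge\dots\ge\varkappa_N)\in\mathbb Z^N$ be a random signature, and put $\lambda_i=\varkappa_i+N-i$. With $s_\varkappa$ the rational Schur function, define
\[
S_N(x_1,\dots,x_r)=\E\,\frac{s_\varkappa(e^{x_1},\dots,e^{x_r},1^{N-r})}{s_\varkappa(1^N)},\qquad\omega(x)=\log\frac{e^x-1}{x}.
\]

\begin{theorem}\label{th:schur}
Let $(\Psi_N)$ be admissible.
\begin{enumerate}
\item[(i)] Let $1\le b_N=O(N)$. Condition (a) of Theorem \ref{th:two} for $S_N$ and $\Psi_N$ is equivalent to condition (b) for $\lambda$ and $\Psi_N+\omega$.
\item[(ii)] Let $0<\eps_N\le1$. If \eqref{eq:hyp} holds for $S_N$ with $r=k$, then, with $K_N(z)=\frac{e^z}{e^z-1}+\Psi_N'(z)$,
\[
\E\,\frac1N\sum_{i=1}^N\Bigl(\frac{\lambda_i+1/2}{N}\Bigr)^k=k!\,[\tau^{k+1}]\Res_{z=0}\frac{\exp\bigl(\tau\,\varsigma(\tau\partial_z/N)K_N(z)\bigr)}{\varsigma(\tau/N)}+o(\eps_N).
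\]
\end{enumerate}
\end{theorem}

By (i), the Law of Large Numbers \cite[Theorem 5.1]{BG} needs only two variables. Part (ii) extends \cite[Theorem 3]{BZ} from the first correction to all orders. We do not study the optimal number of variables in the discrete setting.

\section{Preliminaries}\label{sec:prelim}

The Dunkl operators are $\D_i=\partial_i+\theta\sum_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})$, where $s_{ij}$ exchanges $x_i$ and $x_j$. The Bessel function $B_\lambda(x)$ is the symmetric entire function of $x\in\C^N$ with $B_\lambda(0)=1$ and
\begin{equation}\label{eq:eigen}
\sum_{i=1}^N\D_i^kB_\lambda=p_k(\lambda)B_\lambda,\qquad k\ge1 .
\end{equation}
We omit zero arguments of $B_\lambda$. We will use the following standard facts.

First, there is an expansion in Jack polynomials (\cite{OO}, \cite[Chapter VI.10]{Mac}):
\begin{gather}
B_\lambda(x)=\sum_\mu\frac{Q_\mu(\lambda)P_\mu(x)}{[n]_\mu},\qquad[n]_\mu=\prod_i\bigl(n-\theta(i-1)\bigr)_{\mu_i},\label{eq:jack}\\
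\sum_\mu Q_\mu(\lambda)P_\mu(x)=\prod_{i,j}(1-x_i\lambda_j)^{-\theta}=\exp\Bigl(\theta\sum_{j\ge1}\frac{p_j(x)p_j(\lambda)}j\Bigr).\label{eq:cauchy}
\end{gather}
Here $(a)_k=a(a+1)\cdots(a+k-1)$. The polynomial $Q_\mu$ is a positive multiple of $P_\mu$, and $P_\mu$ vanishes in fewer than $\ell(\mu)$ variables. For $\theta=1$ both are equal to $s_\mu$.

Second, $B_{a\lambda+c}(x)=e^{cp_1(x)}B_\lambda(ax)$ for scalars $a,c$. For real $\lambda$, the positive integral representation of \cite{R1} gives
\begin{equation}\label{eq:trivial}
|B_\lambda(x)|\le\exp\Bigl(\|\lambda\|\sum_i|x_i|\Bigr).
\end{equation}

Third, write $F_\lambda(x)=B_\lambda(x,0^{N-1})$. By \eqref{eq:jack} and \eqref{eq:cauchy},
\begin{equation}\label{eq:one}
F_\lambda(x)=\sum_{k\ge0}\frac{x^k}{(n)_k}\,[z^k]\prod_i(1-z\lambda_i)^{-\theta}=\E_w\exp\Bigl(x\sum_iw_i\lambda_i\Bigr),
\end{equation}
where $w$ has the Dirichlet distribution with parameters $(\theta,\dots,\theta)$. Suppose $|\lambda_i|=\|\lambda\|$. On the event $w_i\ge3/4$ we have $|\sum_jw_j\lambda_j|\ge\|\lambda\|/2$. Since $w_i$ is $\mathrm{Beta}(\theta,n-\theta)$, this event has probability at least $c_\theta4^{-n}/n$. Hence for large $N$ and all $\delta>0$,
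\begin{equation}\label{eq:norm}
F_\lambda(\delta)+F_\lambda(-\delta)\ge e^{-2n}e^{\delta\|\lambda\|/2}.
\end{equation}
In particular, under any of our hypotheses $\|\lambda\|$ has an exponential moment. So $f_N$ is analytic near $0^N$, and we may apply \eqref{eq:eigen} under the expectation.

Fourth, let $\lambda^G$ be the Gaussian $\beta$-ensemble, with density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\exp(-\sum_i\lambda_i^2/2n)$. For $x,y\in\C^N$ one has (see \cite{R2})
\begin{equation}\label{eq:mehler}
\E\,B_{\lambda^G}(x)B_{\lambda^G}(y)=e^{n(p_2(x)+p_2(y))/2}B_{nx}(y).
\end{equation}
Its transform is therefore $e^{np_2(x)/2}$. Define the monic polynomials $T_j$ by $T_j(z+z^{-1})=z^j+z^{-j}$. By Johansson's theorem \cite{J}, the variables
\begin{equation}\label{eq:eta}
\eta_j=\sum_iT_j(\lambda_i^G/n)-\E\sum_iT_j(\lambda_i^G/n),\qquad j\ge1,
\end{equation}
converge jointly in law to independent centered Gaussians $g_j$ of variance $j/\theta$.

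Finally, we record how moments and free cumulants control each other.

\begin{lemma}\label{lem:mc}
Let $(m_k),(m_k')$ be sequences with free cumulants $(\kappa_k),(\kappa_k')$.
\begin{enumerate}
\item[(i)] If $|\kappa_k|,|\kappa_k'|\le L^k$ and $|\kappa_k-\kappa_k'|\le\epsilon L^k$ for all $k$, then $|m_k|\le(4L)^k$ and $|m_k-m_k'|\le\epsilon(8L)^k$.
\item[(ii)] If $|m_k|,|m_k'|\le L^k$ and $|m_k-m_k'|\le\epsilon L^k$ for all $k$, then $|\kappa_k|\le(16L)^k$ and $|\kappa_k-\kappa_k'|\le\epsilon(32L)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $|NC(k)|$ and the modulus of the M\"obius function of $NC(k)$ are at most $4^k$ \cite{NS}. In the moment-cumulant formula and in its inverse, replace the at most $k\le2^k$ factors of each product one at a time.
\end{proof}

We write $\kappa_k(\lambda)$ for the free cumulants of $(m_k(\lambda))$, and $\Psi_\lambda(x)=\sum_k\kappa_k(\lambda)x^k/k$.

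\section{Two variables}\label{sec:two}

We begin with three lemmas about deterministic $\lambda\in\R^N$. The first is a uniform version of the rank-one asymptotics of Guionnet and Ma\"\i da \cite{GM}; see also \cite{GP}.

\begin{lemma}\label{lem:one}
There is an absolute constant $n_0$ such that, if $n\ge n_0$, $\|\lambda\|\le Mn$ and $|x|\le1/(200M)$, then
\[
\bigl|F_\lambda(x)e^{-n\Psi_\lambda(x)}-1\bigr|\le1/2 .
\]
\end{lemma}

\begin{proof}
Put $z=1+x\Psi_\lambda'(x)$ and $v_i=(z-x\lambda_i/n)^{-1}$. Lemma \ref{lem:mc} gives $|z-1|\le0.09$, so $|v_i-1|\le1/4$. Since $\Psi_\lambda'$ is the $R$-transform of the empirical measure, $N^{-1}\sum_iv_i=1$.

Insert $1/\Gamma(n+k)=(2\pi\ii)^{-1}\int e^ss^{-n-k}ds$ in the series \eqref{eq:one}, integrating along $s=n(z+\ii t)$, $t\in\R$. We get $F_\lambda(x)=c_ne^{nH(x)}J(v)$, where $c_n=\Gamma(n)n^{1-n}e^n/(2\pi)$ and
\[
H(x)=z-1-\frac1N\sum_i\log\Bigl(z-\frac{x\lambda_i}n\Bigr),\qquad J(v)=\int_\R e^{\ii nt}\prod_i(1+\ii tv_i)^{-\theta}dt .
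\]
Taking $x=0$ shows that $J(1^N)=1/c_n\sim\sqrt{2\pi/n}$. We have $H(0)=0$, and $N^{-1}\sum_iv_i=1$ gives $H'(x)=N^{-1}\sum_iv_i\lambda_i/n=(z-1)/x$. Thus $H=\Psi_\lambda$.

It remains to compare $J(v)$ with $J(1^N)$. Write $1+\ii tv_i=(1+\ii t)(1+u_i)$, where $u_i=\ii t(v_i-1)/(1+\ii t)$. Then $\sum_iu_i=0$ and $|u_i|^2\le t^2/(16(1+t^2))$. Therefore
\[
\Bigl|\theta\sum_i\log(1+u_i)\Bigr|\le\theta\sum_i|u_i|^2\le\frac n{16}\log(1+t^2),
\]
and so
\[
|J(v)-J(1^N)|\le\int_\R\bigl((1+t^2)^{-7n/16}-(1+t^2)^{-n/2}\bigr)dt\sim\bigl(\sqrt{8/7}-1\bigr)\sqrt{2\pi/n}.\qedhere
\]
\end{proof}

We view a symmetric analytic function $g(x,y)$ as an analytic function $\hat g$ of $e_1=x+y$ and $e_2=xy$.

\begin{lemma}\label{lem:prod}
Let $N\ge2$ and let $t$ be $\mathrm{Beta}(\theta,n-\theta)$. Then
\[
F_\lambda(x)F_\lambda(y)=\E_t\,\hat B_\lambda\bigl(e_1,(1-t)e_2\bigr).
\]
\end{lemma}

For $\beta=1,2,4$ this describes the spectrum of a sum of two independent invariant matrices of rank one. For general $\beta$ it reduces to a product formula for confluent hypergeometric functions due to Burchnall and Chaundy \cite{BC}, which we verify in the proof.

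\begin{proof}
Let $\mathcal I$ be the linear map multiplying $e_1^je_2^m$ by $\E(1-t)^m=(n-\theta)_m/(n)_m$. Let $\mathcal J$ be the linear map dividing $x^ky^l$ by $(n)_k(n)_l$. By \eqref{eq:cauchy} and \eqref{eq:one},
\[
F_\lambda(x)F_\lambda(y)=\sum_\mu Q_\mu(\lambda)\,\mathcal JP_\mu(x,y).
\]
By \eqref{eq:jack}, it suffices to prove $\mathcal JP_\mu=\mathcal IP_\mu/[n]_\mu$ for $\mu=(m+d,m)$.

Up to a constant, $P_\mu(x,y)$ is $(xy)^m$ times the coefficient of $z^d$ in $(1-e_1z+e_2z^2)^{-\theta}$. This coefficient equals
\[
\sum_{k+l=d}\frac{(\theta)_k(\theta)_l}{k!\,l!}x^ky^l=\sum_j\frac{(-1)^j(\theta)_{d-j}}{j!\,(d-2j)!}e_1^{d-2j}e_2^j .
\]
Put $c=n+m$ and compare the coefficients of $x^{m+k}y^{m+l}$, where $k+l=d$. The claim becomes
\[
\frac{(\theta)_k(\theta)_l}{k!\,l!\,(c)_k(c)_l}=\sum_j\frac{(-1)^j(\theta)_{d-j}(c-\theta)_j}{j!\,(k-j)!\,(l-j)!\,(c)_j(c)_d}.
\]
After multiplication by $k!\,l!\,(c)_d/(\theta)_d$, this is the Pfaff--Saalsch\"utz sum
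\[
\frac{(\theta)_k(c+l)_k}{(c)_k(\theta+l)_k}=\sum_j\frac{(-k)_j(-l)_j(c-\theta)_j}{j!\,(c)_j(1-\theta-d)_j}.\qedhere
\]
\end{proof}

Two elementary estimates accompany this formula. If $t$ is $\mathrm{Beta}(a,b)$, then $\E t^m\le(a)_m/(a+b)^m$. Hence
\begin{equation}\label{eq:beta}
\E e^{s(a+b)t}\le(1-s)^{-a},\qquad0\le s<1 .
\end{equation}
Next, let $\Psi$ be analytic with $|\Psi''|\le C_2$ in the disc of radius $3\rho$, and let $\hat\Psi(e_1,e_2)=\Psi(x)+\Psi(y)$. If $|e_1|\le2\rho$ and $|e_2|\le2\rho^2$, then $|x|,|y|<3\rho$, and in this range
\begin{equation}\label{eq:lip}
\bigl|\partial_{e_2}\hat\Psi\bigr|=\Bigl|\frac{\Psi'(x)-\Psi'(y)}{x-y}\Bigr|\le C_2 .
\end{equation}

\begin{lemma}\label{lem:upper}
There is a constant $C_\theta$ such that, for large $N$, $\|\lambda\|\le Mn$ and $|x|,|y|\le\rho:=1/(600M)$,
\[
|B_\lambda(x,y)|\le C_\theta\exp\bigl(n\re(\Psi_\lambda(x)+\Psi_\lambda(y))\bigr).
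\]
\end{lemma}

\begin{proof}
We invert the map $\mathcal I$. Let $q=\lfloor\theta\rfloor+1$ and let $t$ be $\mathrm{Beta}(q-\theta,n-q)$. Then
\[
\frac{(n)_m}{(n-\theta)_m}=\prod_{j=1}^q\Bigl(1+\frac m{n-j}\Bigr)\cdot\E(1-t)^m .
\]
With $g(x,y)=F_\lambda(x)F_\lambda(y)$, Lemma \ref{lem:prod} therefore gives
\[
B_\lambda(x,y)=\E_t\prod_{j=1}^q\Bigl(1+\frac{\partial_s}{n-j}\Bigr)\hat g\bigl(e_1,(1-t)e^se_2\bigr)\Big|_{s=0}.
\]
Assume $n\ge2q$. By Cauchy's estimates, the expression under $\E_t$ is at most $2^q(q+1)!$ times the maximum of $|\hat g|$ over $|s|=1/n$. On this circle $|(1-t)e^s-1|\le t+2/n$. By Lemma \ref{lem:mc}, $|\Psi_\lambda''|\le400M^2$ in the disc of radius $3\rho$. So Lemma \ref{lem:one} and \eqref{eq:lip} bound the maximum by
\[
\tfrac94\exp\bigl(n\re(\Psi_\lambda(x)+\Psi_\lambda(y))+(nt+2)/900\bigr).
\]
The expectation over $t$ is bounded by \eqref{eq:beta}.
\end{proof}

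\begin{proof}[Proof of Theorem \ref{th:two}]
Assume (a). After decreasing $\delta$, we may assume that $\Psi_N$ and $\Psi_N''$ are uniformly bounded for $|x|\le\delta$. Let $C_2$ be the bound on $\Psi_N''$.

\textit{Step 1: the norm.} Since $b_N=O(N)$, we have $f_N(\pm\delta,0)\le e^{C_1n}$ for a constant $C_1>0$. By \eqref{eq:norm}, $\E e^{\delta\|\lambda\|/2}\le2e^{(C_1+2)n}$. Choose $M_0\ge2$ with $\delta M_0/4\ge C_1+3$. Then for large $N$,
\begin{equation}\label{eq:tail}
\E\bigl[e^{\delta\|\lambda\|/4};\ \|\lambda\|>M_0n\bigr]\le1 .
\end{equation}

\textit{Step 2: a second moment.} Choose $\rho\le\min(\delta/12,1/(200M_0))$ with $C_2\rho^2\le1/2$. Consider the random analytic function
\[
G(x)=F_\lambda(x)e^{-n\Psi_N(x)},\qquad G(0)=1 .
\]
Let $|x|\le\rho$, and apply Lemma \ref{lem:prod} with $y=\bar x$. The expectations over $\lambda$ and $t$ can be exchanged by \eqref{eq:trivial} and Step 1. Using (a), \eqref{eq:lip} and \eqref{eq:beta}, we obtain
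\[
\E|G(x)|^2=e^{-2n\re\Psi_N(x)}\,\E_t\hat f_N\bigl(e_1,(1-t)e_2\bigr)\le e^{Cb_N}\E_te^{nt/2}\le2^\theta e^{Cb_N}.
\]
Let $Y=\max_{|x|\le\rho/2}|G(x)|^2\ge1$. Since $|G|^2$ is subharmonic, $Y$ is at most three times the average of $|G|^2$ over $|x|=\rho$. Hence $\E Y\le3\cdot2^\theta e^{Cb_N}$.

\textit{Step 3: the logarithm.} Suppose $\|\lambda\|\le M_0n$. By Lemma \ref{lem:one},
\[
n\re\bigl(\Psi_\lambda(x)-\Psi_N(x)\bigr)\le\tfrac12\log(4Y),\qquad|x|\le\rho/2 .
\]
Carath\'eodory's inequality says that if $\sum_{k\ge1}h_kx^k$ has real part at most $H$ in $|x|\le s$, then $|h_k|\le2Hs^{-k}$. Therefore
\[
n|\kappa_k(\lambda)-\kappa_k(\Psi_N)|\le k(2/\rho)^k\log(4Y)\le(4/\rho)^k\log(4Y).
\]
Take $L\ge\max(16M_0,4/\rho)$ such that $|\kappa_k(\Psi_N)|\le L^k$ for all $k$ and $N$, and put $M=8L$. Lemma \ref{lem:mc} gives $n\Delta_M\le\log(4Y)$.

If $M_0n<\|\lambda\|\le Mn$, then $\Delta_M\le2\le\|\lambda\|/n$. So $n\Delta_M\le\|\lambda\|$ whenever $\|\lambda\|>M_0n$. With $c=\min(1,\delta/4)$, we get from \eqref{eq:tail} that $\E e^{cn\Delta_M}\le4\E Y+1$. This proves (b).

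Conversely, assume (b). Take $L\ge M$ with $|m_k(\Psi_N)|\le L^k$ for all $k$ and $N$. Let $|x|,|y|\le\delta\le1/(600L)$, and put
\[
W=|B_\lambda(x,y)|\exp\bigl(-n\re(\Psi_N(x)+\Psi_N(y))\bigr).
\]
If $\|\lambda\|\le Mn$, then Lemma \ref{lem:mc} gives $|\Psi_\lambda-\Psi_N|\le64L\delta\Delta_M$ in the disc of radius $\delta$. By Lemma \ref{lem:upper}, $W\le C_\theta\exp(128L\delta\,n\Delta_M)$. If $\|\lambda\|>Mn$, we use \eqref{eq:trivial} and $|\Psi_N|\le32L\delta$ to get $W\le\exp((2+64L/M)\delta\,n\Delta_M)$. For small $\delta$, both exponents are at most $cn\Delta_M$. Taking expectations gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lln}]
Condition (b) gives
\begin{equation}\label{eq:dev}
\mathbb P(\Delta_M>u)\le e^{Cb_N-cnu},
\end{equation}
and hence $\|\Delta_M\|_{L^p}=O(b_N/N)$. The difference $|m_k(\lambda)-m_k(\Psi_N)|$ is at most $M^k\Delta_M$ if $\|\lambda\|\le Mn$, and is $O(\Delta_M^k)$ otherwise. This proves (i).

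In (ii), the Borel--Cantelli lemma and \eqref{eq:dev} give $\Delta_M\to0$ almost surely. So eventually $\|\lambda\|\le Mn$, and all moments converge to $m_k(\Psi)$.

In (iii), condition (a) holds with $\Psi_N=N^\sigma\Psi/n$ and some $b_N=o(N^\sigma)$. We have $nN^{-\sigma}m_k(\Psi_N)\to\kappa_k(\Psi)$. By \eqref{eq:dev}, $nN^{-\sigma}\Delta_M\to0$ almost surely. Convergence in $L^p$ follows from (i).
\end{proof}

\section{Corrections of all orders}\label{sec:all}

We use the realization of a Dunkl operator on power sums, due to Nazarov--Sklyanin \cite{NSk} and Sergeev--Veselov \cite{SV}. Consider formal series in $x,p_1,p_2,\dots$, graded by $\deg x=1$ and $\deg p_j=j$. Let $\oS$ be the shift $\oS u=(u-u|_{x=0})/x$, and define
\[
\oT=\oS+\Psi'(x),\qquad\oV=(1-\theta)\partial_x+\sum_{j\ge1}jx^{j-1}\partial_{p_j}+\theta\sum_{j\ge1}p_j\oS^{j+1}.
\]
Let $\ev$ denote evaluation at $x=p_1=p_2=\dots=0$. We put
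\begin{equation}\label{eq:Mk}
\M_k(\Psi;h)=\ev\,(\oT+h\oV)^k1 .
\end{equation}
The operators $\oS$ and $\oV$ lower the degree by one, and $\Psi'(x)$ does not lower it. So $\M_k$ is a polynomial in $h,\theta,\kappa_1(\Psi),\dots,\kappa_k(\Psi)$.

Let $\Pi$ be the map that is linear over series in $p$ and satisfies $\Pi1=1$ and $\Pi x^a=\theta hp_a$ for $a\ge1$.

\begin{lemma}\label{lem:dunkl}
Let $h=1/n$, let $E=\exp(n\sum_i\Psi(x_i))$, and let $R$ be a series in the power sums of $x_1,\dots,x_N$. Then
\[
\frac1{Nn^k}\sum_{i=1}^N\D_i^k(ER)=E\cdot\Pi(\oT+h\oV)^kR .
\]
\end{lemma}

\begin{proof}
Write $x=x_1$ and $p_0=N$. On series in $x$ and the power sums, $\partial_1$ acts as $\partial_x+\sum_jjx^{j-1}\partial_{p_j}$. The difference part of $\D_1$ commutes with symmetric series, and
\[
\sum_{j\ne1}\frac{x_1^a-x_j^a}{x_1-x_j}=\sum_{j=0}^{a-1}p_jx^{a-1-j}-ax^{a-1}.
\]
Thus $\D_1$ acts as $n\oS+\oV$, and $E^{-1}\D_1E$ acts as $n(\oT+h\oV)$. Averaging over the $N$ choices of the distinguished variable replaces $x^a$ by $p_a/N=\theta hp_a$ for $a\ge1$.
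\end{proof}

Write $f_N=ER$ with $R=\sum_\nu a_\nu p_\nu$ and $a_\emptyset=1$. For $N\ge k$, the coefficients with $|\nu|\le k$ are determined by the restriction of $R$ to $k$ variables. By \eqref{eq:eigen} and Lemma \ref{lem:dunkl},
\begin{equation}\label{eq:exact}
\E\,m_k(\lambda)=\M_k(\Psi;h)+\sum_{1\le|\nu|\le k}a_\nu\ev(\oT+h\oV)^kp_\nu,\qquad h=1/n .
\end{equation}
Only $\oV$ can remove a factor $p_j$, and it removes one at a time. Hence the polynomial $\ev(\oT+h\oV)^kp_\nu$ is divisible by $h^{\ell(\nu)}$.

The next lemma computes the lowest orders in $h$. For an operator $X$ on series in $x$, we write $\langle X\rangle=(X1)|_{x=0}$.

\begin{lemma}\label{lem:res}
We have $\langle\oT^k\rangle=m_k(\Psi)$. Moreover, for every power series $\phi(x)$,
\[
\sum_{a+b=k-1}\langle\oT^a\phi\,\oT^b\rangle=\Res_{z=0}K^k\phi,\qquad\sum_{a+b=k-1}\langle\oT^a\partial_x\oT^b\rangle=\Res_{z=0}K^k\Lambda' .
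\]
\end{lemma}

\begin{proof}
Put $w=K(z)$, so that $1/w$ is a power series in $z$ without constant term. Then $(w-\oT)^{-1}=\sum_kw^{-k-1}\oT^k$ acts on $\C[[x,z]]$. The series $v=(w-\oT)^{-1}u$ satisfies
\[
\bigl(K(z)-K(x)\bigr)v(x)+v(0)/x=u(x).
\]
Setting $x=z$ gives $v(0)=zu(z)$.

For $u=1$ we get $\sum_k\langle\oT^k\rangle K(z)^{-k-1}=z$. This is the defining relation of the $R$-transform, so the first claim holds. In this case $v(x)=(1-z/x)/(K(z)-K(x))$. Therefore
\[
v(z)=-\frac1{zK'(z)},\qquad\frac{\partial_xv}{v}\Big|_{x=z}=-\frac1z-\frac{K''(z)}{2K'(z)}=\Lambda'(z).
\]
Applying the resolvent once more, to $\phi v$ and to $\partial_xv$, shows that the two sums are the coefficients of $w^{-k-1}$ in $-\phi(z)/K'(z)$ and in $-\Lambda'(z)/K'(z)$. The coefficient of $w^{-k-1}$ in a series $A(z)$ is $-\Res_{z=0}AK^kK'$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th:all}]
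The hypothesis \eqref{eq:hyp} for $r$ variables implies the same hypothesis for fewer variables.

Suppose $r\ge k$, and use \eqref{eq:exact} with $\Psi=\Psi_N$. By Cauchy's estimates, the coefficients of $\log R$ in degrees up to $k$ are $o(N\eps_N)$. Each $a_\nu$ with $1\le|\nu|\le k$ is a fixed linear combination of products of $j$ such coefficients, where $1\le j\le\ell(\nu)$. Since $\eps_N\le1$,
\begin{equation}\label{eq:small}
a_\nu N^{-\ell(\nu)}=o(\eps_N).
\end{equation}
Now \eqref{eq:concl} follows from \eqref{eq:exact}.

Suppose $r\ge2$ and $N\eps_N\to\infty$. Then condition (a) of Theorem \ref{th:two} holds with some $1\le b_N=o(N\eps_N)$. Corollary \ref{cor:lln}(i) gives $\E\,m_k(\lambda)=m_k(\Psi_N)+o(\eps_N)$. By Lemma \ref{lem:res}, $\M_k(\Psi_N;1/n)=m_k(\Psi_N)+O(1/N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:closed}]
Let $\theta=1$ and $N\ge k$. For a series $f$ in power sums, put $\mathcal L_kf=(\sum_i\D_i^kf)(0)$. Let $f\{z,t\}$ be the result of the substitution $p_j\mapsto(z+t)^j-z^j$. We claim that
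\begin{equation}\label{eq:hook}
\mathcal L_kf=k!\,[t^{k+1}]\Res_{z=0}(1+t/z)^Nf\{z,t\}.
\end{equation}
By homogeneity it suffices to take $f=s_\mu$ with $|\mu|=k$. By \eqref{eq:eigen} and \eqref{eq:jack}, $\mathcal L_ks_\mu$ is $[N]_\mu$ times the coefficient of $s_\mu$ in $p_k$. This equals $(-1)^jk!\binom{N+i}k$ if $\mu$ is the hook $(i+1,1^j)$, and zero if $\mu$ is not a hook. On the other side, $s_\mu\{z,t\}$ equals $t(z+t)^i(-z)^j$ for this hook, and zero for non-hooks \cite[Chapter I.3]{Mac}. Since $\Res_{z=0}(z+t)^{N+i}z^{j-N}=\binom{N+i}kt^k$, the claim follows.

Now take $f=ER$, with $E$ as in Lemma \ref{lem:dunkl}. Then
\[
(1+t/z)^NE\{z,t\}=\exp\Bigl(N\int_z^{z+t}K\Bigr),
\]
understood as a power series in $t$. The shift $z\mapsto z-t/2$ does not change the residue, because derivatives have zero residue. Substituting $t=h\tau$ with $h=1/N$, we obtain
\begin{equation}\label{eq:hook2}
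N^{-k-1}\mathcal L_k(ER)=k!\,[\tau^{k+1}]\Res_{z=0}\exp\bigl(\tau\varsigma(h\tau\partial_z)K\bigr)\,R\{z-h\tau/2,h\tau\}.
\end{equation}
For $R=1$ the left-hand side is $\M_k(\Psi;1/N)$, by Lemma \ref{lem:dunkl}. Both sides of the proposition are polynomials in $h$, and they agree at infinitely many points. The last two assertions follow because $\varsigma$ is even and $\varsigma(u)=1+u^2/24+\cdots$.
\end{proof}

\section{Infinitesimal freeness}\label{sec:inf}

\begin{proof}[Proof of Theorem \ref{th:inf}]
Let $h=1/n$, and consider the operators
\[
\Xi_k=h^{-1}\bigl(\Pi(\oT+h\oV)^k-m_k(\Psi)\bigr)
\]
on series in $p_1,p_2,\dots$. At $h=0$, the operator $\Pi(\oT+h\oV)^k$ multiplies such a series by $\langle\oT^k\rangle=m_k(\Psi)$. So $\Xi_k$ is polynomial in $h$.

The operator $\Xi_k$ lowers the degree by at most $k$. Its component that lowers the degree by exactly $k$ is obtained by setting $\Psi=0$. Since $\oS$ kills series in $p$, this component is
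\[
\Pi(\oS+h\oV)^{k-1}\oV=k\partial_{p_k}+O(h).
\]
By \eqref{eq:eigen} and Lemma \ref{lem:dunkl}, $\E\prod_i\xi_{\nu_i}=\ev\prod_i\Xi_{\nu_i}R$. Thus for $|\nu|=d\le N$,
\begin{equation}\label{eq:tri}
\E\prod_i\xi_{\nu_i}=\sum_{|\mu|=d}\bigl(z_\nu\delta_{\mu\nu}+O(h)\bigr)a_\mu+\sum_{|\mu|<d}c_{\nu\mu}(h)\,a_\mu .
\end{equation}
Here $z_\nu=\ev(\prod_i\nu_i\partial_{p_{\nu_i}})p_\nu>0$, and all coefficients are polynomials in $h$.

By Corollary \ref{cor:lln}(i), the left-hand side of \eqref{eq:tri} is bounded. Induction on $d$ shows that every $a_\nu$ is bounded. The same induction shows that all $a_\nu$ converge if and only if all joint moments of the $\xi_k$ converge.

Convergence of these moments is equivalent to convergence of finite-dimensional distributions. Indeed, the $\xi_k$ are bounded in every $L^p$. Moreover, by \eqref{eq:dev} every subsequential limit has exponential tails, so it is determined by its moments.

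Since the $a_\nu$ are bounded, the term of order $h$ in \eqref{eq:exact} gives
\[
\E\,\xi_k=\sum_{a+b=k-1}\bigl\langle\oT^a\bigl(\Phi_N'+(1-\theta)\partial_x\bigr)\oT^b\bigr\rangle+O(h).
\]
Here the third summand of $\oV$ does not contribute, because it vanishes at $p=0$. Lemma \ref{lem:res} now gives \eqref{eq:inf}. Finally, $\Res K^k\Phi_N'$ equals $ka_{(k)}$ plus a fixed linear combination of $a_{(1)},\dots,a_{(k-1)}$. This proves the criterion for the existence of the corrections.
\end{proof}

\begin{example}\label{ex:det}
Let $\lambda$ be deterministic, with $\|\lambda\|\le Mn$ and $n|m_k(\lambda)-m_k(\Psi)|\le CM^k$ for all $k$. Then condition (b) holds with $b_N=1$, so Theorem \ref{th:inf} applies. For $\beta=1,2,4$ it also applies to sums of independent invariant matrices with such spectra: their transforms multiply, so the series $\Psi$ and $\Phi_N$ add up.

On the other hand, for $\beta=2$ the expansion \eqref{eq:jack} gives
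\[
\partial_1\partial_2\log f_N(0)=-\frac{N^2}{N^2-1}\,\kappa_2(\lambda).
\]
So the hypothesis of \cite[Theorem 2]{BZ} fails for every such $\lambda$ with $\kappa_2(\Psi)\ne0$.
\end{example}

\section{The number of variables is optimal}\label{sec:opt}

\begin{proof}[Proof of necessity in Theorem \ref{th:all}]
We may assume $k\ge2$. By \eqref{eq:mehler} and \eqref{eq:exact}, the Gaussian ensemble satisfies $\E\,m_k(\lambda^G)=\M_k(x^2/2;1/n)$ exactly.

\textit{Case 1: $N\eps_N\to\infty$.} Let $\zeta$ be a centered Gaussian of variance $n\eps_N$, independent of $\lambda^G$, and put
\[
\lambda_i=n+\zeta+\sqrt{1-\eps_N}\,\lambda_i^G .
\]
In one variable, $f_N(x)=e^{n\Psi(x)}$ exactly, with $\Psi=x+x^2/2$. With $\mathrm{Cat}_j$ the Catalan numbers, the binomial formula gives
\[
\M_k(\Psi;1/n)-\E\,m_k(\lambda)=\sum_j\binom k{2j}\mathrm{Cat}_j\bigl(1-(1-\eps_N)^j\bigr)+O(1/N).
\]
The sum is at least $\binom k2\eps_N$. So one variable is not enough.

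\textit{Case 2: $N\eps_N$ is bounded along a subsequence.} We perturb the law of $\lambda^G$ along this subsequence, and keep it for the other $N$. Throughout, $x\in\C^{k-1}$ and
\[
W(x)=B_{\lambda^G}(x)e^{-np_2(x)/2}.
\]

\textit{Step 1: a bound on $W$.} For $N\ge2k$ and $\ell(\mu)<k$ we have $[n]_\mu\ge(n/2)^{|\mu|}$. Also $Q_\mu(\bar x)P_\mu(x)\ge0$. By \eqref{eq:mehler}, \eqref{eq:jack} and \eqref{eq:cauchy}, for $|x_i|\le1/2$,
\begin{equation}\label{eq:L2}
\E|W(x)|^2=B_{n\bar x}(x)\le\prod_{i,j}(1-2\bar x_ix_j)^{-\theta}\le2^{\theta k^2}.
\end{equation}

\textit{Step 2: the limit of $W$.} Give the variable $y_j$ degree $j$. For $N\ge d$, the substitution $y_j=\eta_j$ from \eqref{eq:eta} identifies polynomials in $y$ of degree at most $d$ with symmetric polynomials in $\lambda^G$ of degree at most $d$. Fix $x$, and write the homogeneous part of degree $d$ (in $x$) of $W(x)$ as $w_{d,N}(\eta)$. The polynomial $w_{d,N}$ has degree at most $d$, and it has two properties.

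First, its part of degree $d$ is $\sum_{|\mu|=d}n^d[n]_\mu^{-1}P_\mu(x)Q_\mu$, with $p_j$ replaced by $y_j$ in $Q_\mu$. By \eqref{eq:cauchy}, this converges to the part of degree $d$ of $\exp(\theta\sum_jp_j(x)y_j/j)$.

Second, $w_{d,N}(\eta)$ is orthogonal to every symmetric polynomial $P(\lambda^G)$ of degree less than $d$. Indeed,
\[
\E[P(\lambda^G)W(x)]=e^{-np_2(x)/2}P(\D)e^{np_2(x)/2}
\]
is a polynomial in $x$ of degree at most $\deg P$.

The $\eta_j$ are bounded in every $L^p$ by Corollary \ref{cor:lln}(i). So their joint moments converge to those of the Gaussians $g_j$, and the Gram matrices of monomials converge to invertible matrices. It follows that $w_{d,N}$ converges to the unique polynomial $w_d$ that has the limiting top part and is orthogonal, under the law of $g$, to all polynomials of lower degree.

This $w_d$ is the part of degree $d$ in $x$ of
\begin{equation}\label{eq:tilt}
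\exp\Bigl(\theta\sum_j\frac{t_jy_j-t_j^2/2}j\Bigr),\qquad t_j=p_j(x).
\end{equation}
Indeed, \eqref{eq:tilt} is the density of the law of $g+t$ with respect to that of $g$, and $\E P(g+t)$ has degree at most $\deg P$ in $x$.

\textit{Step 3: an invisible perturbation.} Let $\mathcal E(p_1,\dots,p_k)$ be the polynomial that expresses the $k$-th elementary symmetric function in power sums. It has no constant term, its linear part is $(-1)^{k-1}p_k/k$, and it vanishes for $x\in\C^{k-1}$. Let $\gamma$ be the density of $(g_1,\dots,g_k)$. Choose a real $\chi\in C_c^\infty(\R^k)$ with integral $1$, and define the smooth compactly supported function
\[
\varphi=\frac1\gamma\,\mathcal E\Bigl(-\frac1\theta\partial_1,-\frac2\theta\partial_2,\dots,-\frac k\theta\partial_k\Bigr)\chi .
\]
Integration by parts gives
\begin{equation}\label{eq:parts}
\E\,\varphi(g)\exp\Bigl(\theta\sum_{j\le k}\frac{t_jg_j}j\Bigr)=\mathcal E(t)\int\chi(y)\exp\Bigl(\theta\sum_{j\le k}\frac{t_jy_j}j\Bigr)dy .
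\end{equation}
The right-hand side vanishes at $t_j=p_j(x)$. By \eqref{eq:tilt}, $\E[\varphi(g)w_d(g)]=0$ for all $d\ge0$.

Put $\varphi_N=\varphi(\eta_1,\dots,\eta_k)-\E\varphi(\eta_1,\dots,\eta_k)$. By Step 2, each homogeneous part of $\E[\varphi_NW(x)]$ tends to zero. By \eqref{eq:L2}, these functions are uniformly bounded for $|x_i|\le1/2$. Hence
\begin{equation}\label{eq:invisible}
\E[\varphi_NW(x)]\to0\quad\text{uniformly for }|x_i|\le1/4 .
\end{equation}
Differentiating \eqref{eq:parts} at $t=0$ shows that $\E[\varphi(g)g_j]$ is $0$ for $j<k$ and is $(-1)^{k-1}/\theta$ for $j=k$. Up to an additive constant, $Nm_k(\lambda^G)$ is $\eta_k$ plus a fixed linear combination of $\eta_1,\dots,\eta_{k-1}$. Therefore
\begin{equation}\label{eq:visible}
\E[\varphi_N\,Nm_k(\lambda^G)]\to(-1)^{k-1}/\theta .
\end{equation}

Let $\lambda$ have density $1+cN\eps_N\varphi_N$ with respect to the law of $\lambda^G$. This density is positive for a small constant $c>0$. By \eqref{eq:invisible}, hypothesis \eqref{eq:hyp} holds with $r=k-1$ and $\Psi_N=x^2/2$. By \eqref{eq:visible}, along the subsequence,
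\[
\E\,m_k(\lambda)-\M_k(x^2/2;1/n)\sim(-1)^{k-1}c\,\eps_N/\theta .
\]
So $k-1$ variables are not enough.
\end{proof}

The next two examples concern the form of the hypothesis in Theorem \ref{th:two}.

\begin{example}\label{ex:real}
Real arguments are not enough. Let $\lambda$ be $\lambda^G$ or $\sqrt2\lambda^G$, with probability $1/2$ each. For real arguments, in any number of variables, $\log f_N=np_2(x)+O(1)$. But the empirical measure has a random limit.
\end{example}

\begin{example}\label{ex:taylor}
Convergence of Taylor coefficients in two variables is not enough either. So the criteria of \cite{Y,CX} have no direct two-variable version.

Fix $d\ge5$. The moments of orders $1,\dots,d$ of a standard Gaussian vector in $\R^2$ form an interior point of the convex hull of the moment vectors of point masses. Otherwise a nonzero non-negative polynomial would have Gaussian expectation zero. Hence for large $n$ there is a random vector $Z\in\R^2$, bounded by a constant $C_d$, such that up to order $d$
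\[
\log\E e^{t_1Z_1+t_2Z_2}=\frac{t_1^2+t_2^2}2+\frac{5t_1t_2^2}{4n^{1/5}}-\frac{t_1^5}{4n}.
\]
Let $d\to\infty$ with $N$ so slowly that $C_d\le n^{1/10}$. Take $X=n^{2/5}Z$ independent of $\lambda^G$, and put $\lambda_i=X_1+\sqrt{1+2X_2/n}\,\lambda_i^G$. Then
\[
f_N=e^{np_2/2}\,\E e^{X_1p_1+X_2p_2}.
\]
In two variables $p_5=(5p_1p_2^2-p_1^5)/4$. So $n^{-1}\log f_N(x,y)$ converges coefficientwise to $\Psi(x)+\Psi(y)$, where $\Psi=x^2/2+x^5$. But $X/n\to0$, so the empirical measure converges to the semicircle law, whose $R$-transform is not $\Psi'$.
\end{example}

\section{Schur generating functions}\label{sec:schur}

\begin{proof}[Proof of Theorem \ref{th:schur}]
Let $f_N$ be the transform of $\lambda$. The determinantal formula for the Harish-Chandra integral and the Weyl character formula give
\[
f_N(x_1,\dots,x_N)=S_N(x_1,\dots,x_N)\prod_{i<j}\frac{e^{x_i}-e^{x_j}}{x_i-x_j}.
\]
Put $q(x,y)=\log\frac{e^x-e^y}{x-y}-\omega(x)-\omega(y)$, which vanishes on both axes. Then
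\[
f_N=S_N\,Z\exp\Bigl(N\sum_i\omega(x_i)\Bigr),\qquad\log Z=\sum_{i<j}q(x_i,x_j)-\sum_i\omega(x_i).
\]
In two variables, $Z$ does not depend on $N$ and is bounded away from $0$ and $\infty$ near the origin. So (i) follows from Theorem \ref{th:two}.

For (ii), write $q=\sum_{a,b\ge1}q_{ab}x^ay^b$, so that $\sum_{i<j}q(x_i,x_j)=\frac12\sum_{a,b}q_{ab}(p_ap_b-p_{a+b})$. With $u=z+t$, the substitution from Section \ref{sec:all} gives
\[
\log Z\{z,t\}=q(z,z)-q(u,z)-\omega(u)+\omega(z)=z-\log\frac{e^u-e^z}{u-z}.
\]
Thus $Z\{z,t\}=t/(e^t-1)=e^{-t/2}/\varsigma(t)$.

Let $R=S_N\exp(-N\sum_i\Psi_N(x_i))$. Apply \eqref{eq:hook2} with $\Psi_N+\omega$ in place of $\Psi$ and with $ZR$ in place of $R$, for all orders up to $k$. The formula is trivially true for order $0$. Put $h=1/N$. Then, modulo $\tau^{k+1}$,
\[
\frac1N\,\E\sum_ie^{h\tau\lambda_i}=\frac{e^{-h\tau/2}}{\tau\,\varsigma(h\tau)}\Res_{z=0}\exp\bigl(\tau\varsigma(h\tau\partial_z)K_N\bigr)\,R\{z-h\tau/2,h\tau\}.
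\]
Multiply by $e^{h\tau/2}$ and take the coefficient of $\tau^k/k!$. The constant term of $R$ gives the stated main term. Since $p_\nu\{z-h\tau/2,h\tau\}$ is divisible by $h^{\ell(\nu)}$, a term $a_\nu p_\nu$ of $R$ with $1\le|\nu|\le k$ contributes $O(|a_\nu|N^{-\ell(\nu)})$. This is $o(\eps_N)$, as in \eqref{eq:small}. Terms with $|\nu|>k$ do not contribute.
\end{proof}

\end{document}
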